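\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\card}[1]{\left| #1\right|}
\newcommand{\baut}[1]{\mathrm{Aut}\left(\partial #1\right)}
\newcommand{\cg}{\mathrm{RC}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathcal{D}}

\newtheorem{theor}{Theorem}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prp}[theor]{Proposition}
\newtheorem*{mainrep}{Theorem \ref{main}}
\newtheorem*{correp}{Corollary \ref{total}}

\title[A short count of mapping class group orbits of curves]{A short count of mapping class group orbits\\ of curves with self-intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cahn, Fanoni and Petri found the asymptotic number of mapping class group orbits of curves with given self-intersection number and minimal genus, as the genus or the number of punctures of the surface grows. We give a short proof of their theorem.

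The original argument rests on two theorems of Hass and Scott about curves in minimal position. We need neither. Instead we use the fact that almost every curve in the count lifts to a forest in the hyperbolic plane.
\end{abstract}

\maketitle

\section{Introduction}

Closed curves on a surface can be counted by length or by topological type. We begin with a few results of each kind, stated for a closed surface of genus $g\geq 2$.

Given a hyperbolic metric, the number of oriented closed geodesics of length at most $L$ grows like $e^L/L$, by a theorem of Huber \cite{Huber}. Mirzakhani \cite{Mir1,Mir2} proved that within one mapping class group orbit this number is asymptotic to a constant times $L^{6g-6}$. Recently, Liu, Rafi, Souto and Trin \cite{LRST} studied these constants for non-simple curves in large genus, and Parlier \cite{Parlier} gave explicit upper bounds for the number of curves of bounded length and self-intersection number.

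Counting by topological type means counting the orbits themselves. Essential simple curves fall into $\lfloor g/2\rfloor+1$ orbits. For curves with at most $k$ self-intersections, with $g$ fixed and $k$ large, Aougab and Souto \cite{AS} improved on estimates of Sapir \cite{Sapir} and obtained upper and lower bounds that are both exponential in $\sqrt{k}$.

Cahn, Fanoni and Petri \cite{CFP} fixed $k$ and let the surface grow. Write $\Sigma_{g,n}$ for the oriented surface of genus $g$ with $n$ punctures. Let $N_{g,n}(k,h)$ be the number of mapping class group orbits of free homotopy classes of curves on $\Sigma_{g,n}$ with self-intersection number $k$ and minimal genus $h$. The minimal genus of a class is the least genus of a subsurface containing a representative.

\begin{theor}[\cite{CFP}]\label{main}
Fix $k,h\in\NN=\{0,1,2,\dots\}$. Along every sequence of pairs $(g,n)$ with $g+n\to\infty$,
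$$
N_{g,n}(k,h)\sim C_{k,h}\binom{g+k-3h+1}{k+1-2h}\binom{n+k+1-2h}{k+1-2h},
\qquad
C_{k,h}=\sum_{\Gamma\in\cg_h(k)}\frac{1}{\card{\baut{\Gamma}}}.
$$
\end{theor}

The sum runs over the ribbon graphs of genus $h$ formed by a curve with $k$ double points (Section \ref{ribbon}). We set $\binom{s}{d}=0$ unless $0\leq d\leq s$, and read $x\sim y$ as $x=(1+o(1))y$. Thus the cases in which the right hand side vanishes are included.

Summing over $h$ gives the number $N_{g,n}(k)$ of all orbits with self-intersection number $k$.

\begin{cor}[\cite{CFP}]\label{total}
For fixed $k$ and $g+n\to\infty$,
$$
N_{g,n}(k)\sim C_{k,0}\binom{g+k+1}{k+1}\binom{n+k+1}{k+1}.
$$
\end{cor}

The difficulty in Theorem \ref{main} is to pass from drawn curves to homotopy classes. In \cite{CFP} this is done with two substantial theorems about arbitrary curves. The first says that a curve with excess self-intersection has a singular $1$-gon or $2$-gon \cite{HS1}. The second says that minimal representatives of a class are related by isotopies and third Reidemeister moves \cite{HS2,dGS}.

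The purpose of this note is to give a proof without these theorems. The upper bound uses only the definitions. For the lower bound it is enough to consider curves that lift to a forest in $\HH$. A forest has no cycles, so there are no monogons, bigons or triangles to deal with, and the whole picture can be read from the endpoints of the lifts. This yields the self-intersection number, the minimal genus and the ribbon graph together (Proposition \ref{rigid}). The enumeration is shorter too: in place of the exact formula with Stirling numbers in \cite{CFP}, we discard all exceptional curves by counting free parameters. Apart from basic facts about surfaces and Fuchsian groups, the only result we quote is that homotopic \emph{simple} closed curves are isotopic.

The idea of counting labelled ribbon graphs, and of neglecting disks and repeated labels, is taken from \cite{CFP}. Detecting crossings by linked endpoints is classical; see \cite{FHS,BS}. The arguments closest to ours are those of Hass and Scott \cite[proof of Theorem 1]{HS3}, who recover a minimal configuration from the relative positions of triples of lifts, and of Gaster \cite[Theorem B]{Gaster}, who uses linked lifts to show that curves built from ribbon graphs are in minimal position. The conclusions of Proposition \ref{rigid} are known from the theorems above. Our contribution is the direct route to them.

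\section{Background and set up}

\subsection{Curves on surfaces}
Write $\Sigma=\Sigma_{g,n}$. Homeomorphisms preserve orientation, may permute punctures, and can be taken to be smooth. Curves are counted without orientation, though we orient them when convenient. An immersed closed curve is \emph{generic} if all its multiple points are transverse double points. The \emph{self-intersection number} of a free homotopy class is the least number of double points of a generic representative.

We use the following theorem; see also \cite[Section 1.2]{FM}.

\begin{theor}[Baer \cite{Baer}, Epstein {\cite[Theorem 2.1]{Epstein}}]\label{baer}
If two oriented simple closed curves on $\Sigma$ are freely homotopic and not null-homotopic, then an ambient isotopy carries one to the other.
\end{theor}

\subsection{Lifts of curves}
Suppose that $\chi(\Sigma)<0$. Choose a complete hyperbolic metric in which every end is a funnel. Then $\Sigma=\HH/G$, where $G$ is discrete and all its non-trivial elements are hyperbolic. In such a group, two non-trivial elements with a common fixed point at infinity have a common non-trivial power \cite[Chapter 5]{Beardon}.

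Let $a:\mathbb{R}/\mathbb{Z}\to\Sigma$ be a curve that is not null-homotopic. A \emph{lift} of $a$ is a map $\ell:\mathbb{R}\to\HH$ covering $a$, up to integer shifts of the parameter. It satisfies $\ell(t+1)=\gamma\ell(t)$ for some $\gamma\in G\setminus\{1\}$, so it runs from one fixed point of $\gamma$ to the other. These are its \emph{endpoints}. Two lifts are \emph{linked} if their four endpoints are distinct and alternate around the circle at infinity. Note that:
\begin{itemize}
\item[(L1)] Linked lifts meet, since paths in a disk with alternating endpoints must meet.
\item[(L2)] Lifting a homotopy from $a$ to $c$ gives a $G$-equivariant bijection $\ell\mapsto\ell'$ from the lifts of $a$ to those of $c$. It preserves $\gamma$, and hence both endpoints.
\end{itemize}

\subsection{Ribbon graphs}\label{ribbon}
A \emph{ribbon graph} is a graph with a cyclic order on the half-edges at each vertex. The image of a generic curve $a$ with $k$ double points is a $4$-valent ribbon graph $\Gamma=\Gamma(a)$. Its \emph{ribbon surface} is a regular neighborhood of $a$. We write $g(\Gamma)$ for the genus of this surface and $B(\Gamma)$ for its set of boundary circles. Its Euler characteristic is $-k$, so
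\begin{equation}\label{euler}
\card{B(\Gamma)}=k+2-2g(\Gamma).
\end{equation}
Let $\cg_h(k)$ be the finite set of isomorphism classes of such graphs, on any surface, with $g(\Gamma)=h$. Let $\baut{\Gamma}$ be the group of permutations of $B(\Gamma)$ induced by automorphisms of $\Gamma$. For $k=0$ we take $\Gamma$ to be a circle; its ribbon surface is an annulus and $\baut{\Gamma}$ exchanges the two boundary circles.

The pieces of $\Sigma$ outside the ribbon surface are the \emph{regions} of $a$. The \emph{signature} of a region is the pair consisting of its genus and its number of punctures. If every region has just one boundary circle, we \emph{label} each element of $B(\Gamma)$ by the signature of the adjacent region. If in addition no label is $(0,0)$, so that no region is a disk, we call $a$ \emph{good}.

\subsection{Good curves}
Let $a$ be good, with $k$ double points. Each circle in $B(\Gamma(a))$ is $\pi_1$-injective both in the ribbon surface and in its region, since neither is a disk. By van Kampen's theorem, attaching the regions one at a time exhibits $\pi_1(\Sigma)$ as an iterated amalgamated product. So $\pi_1(\Gamma(a))$ injects into $\pi_1(\Sigma)$. In particular neither $a$ nor any of these circles is null-homotopic.

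If $k\geq1$, then $\chi(\Sigma)\leq -k<0$, and injectivity says that the preimage of $\Gamma(a)$ in $\HH$ is a forest $F_a$. The lifts of $a$ go straight through each vertex, so they are embedded lines in $F_a$. Every edge lies on exactly one lift and every vertex on exactly two.

\begin{lemma}\label{forest}
Let $a$ be good, with $k\geq 1$. Distinct lifts in the same tree of $F_a$ have no common endpoint. Two distinct lifts meet if and only if they are linked, and then they meet exactly once.
\end{lemma}

\begin{proof}
Let $\ell\neq m$ be lifts in the same tree. They share no edge, so they meet at most once. If they had a common endpoint, some non-trivial element of $G$ would preserve both. It would then fix the point of $\ell$ nearest to $m$ in the tree, whereas $G$ acts freely.

If $\ell$ and $m$ meet, they therefore cross exactly once and have four distinct endpoints. The two halves of $m$ lie on opposite sides of $\ell$, so the lifts are linked. The converse is (L1).
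\end{proof}

\begin{prp}\label{rigid}
Let $a$ be a good curve with $k$ double points and $g(\Gamma(a))=h$.
\begin{enumerate}
\item The class of $a$ has self-intersection number $k$.
\item The class of $a$ has minimal genus $h$.
\item If $c$ is good and homotopic to $a$, then some isomorphism $\Gamma(a)\to\Gamma(c)$ preserves labels.
\end{enumerate}
\end{prp}

\begin{proof}
For $k=0$, parts (1) and (2) are trivial and (3) follows from Theorem \ref{baer}. Assume that $k\geq1$. Let $c$ be homotopic to $a$, and let $\ell\mapsto\ell'$ be as in (L2).

(1) A double point of a generic curve determines a $G$-orbit of unordered pairs of lifts, namely the pairs that cross above it. By (L1), every orbit of linked pairs arises in this way. By Lemma \ref{forest}, the curve $a$ has exactly $k$ orbits of linked pairs, and by (L2) so does $c$. Hence $c$, if generic, has at least $k$ double points.

(2) A loop in $\Gamma(a)$ lifts to a path in $F_a$ from a point $p$ to a translate $xp$, with $x\in G$. So there are lifts $\ell_0,\dots,\ell_s=x\ell_0$, each linked with the next. By (L1) and (L2), the union $\ell_0'\cup\dots\cup\ell_s'$ is path connected, so it contains a path from a point $q\in\ell_0'$ to $xq\in\ell'_s$. Projecting, we see that every loop in $\Gamma(a)$ is freely homotopic to a loop in the image of $c$.

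The algebraic intersection form of a surface has rank twice its genus, and intersection numbers are homotopy invariant. Thus any subsurface containing $c$ has genus at least $h$. The ribbon surface of $a$ attains this bound.

(3) We claim that the ribbon graph $F_a$ is determined by the endpoints of the lifts. Its vertices correspond to linked pairs, and the cyclic order at a vertex is that of the four endpoints. To find the edges we need the order of the vertices along each lift $\ell$. Two lifts $m_1\neq m_2$ that cross $\ell$ are disjoint, since otherwise the three lines would contain a cycle. So $m_1$ crosses $\ell$ before $m_2$ does precisely when $m_2$ lies on the same side of $m_1$ as the terminal endpoint of $\ell$. This can be read from the six endpoints, which are distinct by Lemma \ref{forest}.

The same description applies to $F_c$. Therefore $\ell\cap m\mapsto \ell'\cap m'$ extends to a $G$-equivariant isomorphism of ribbon graphs $F_a\to F_c$, which descends to an isomorphism $\phi:\Gamma(a)\to\Gamma(c)$. By equivariance, every loop is freely homotopic to its image under $\phi$. In particular this holds for each boundary circle $\beta$, oriented so that its region is on its right. By Theorem \ref{baer}, an ambient isotopy takes $\beta$ to $\phi(\beta)$. It takes the right side of the one to the right side of the other, so the labels agree.
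\end{proof}

\section{Counting diagrams}

\subsection{Set up}
Fix $k$ and $h$. A \emph{diagram} is a generic curve on $\Sigma$ with $k$ double points, considered up to reparametrization and homeomorphisms of $\Sigma$. By the classification of surfaces, a diagram is determined by its ribbon graph $\Gamma$, the partition of $B(\Gamma)$ according to regions, and the signatures of the regions.

Let $\DD$ be the set of diagrams with $g(\Gamma)\geq h$. Let $\DD^\circ\subset\DD$ consist of the good diagrams with $g(\Gamma)=h$ whose labels are pairwise distinct. Then
\begin{equation}\label{sandwich}
\card{\DD^\circ}\leq N_{g,n}(k,h)\leq\card{\DD}.
\end{equation}
Indeed, a class counted by $N_{g,n}(k,h)$ has a representative with $k$ double points. The ribbon surface is a subsurface containing this representative, so it has genus at least $h$. This proves the upper bound. For the lower bound, every element of $\DD^\circ$ gives an orbit counted by $N_{g,n}(k,h)$, by parts (1) and (2) of Proposition \ref{rigid}. These orbits are distinct by part (3).

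\subsection{Estimating $\card{\DD}$ and $\card{\DD^\circ}$}
Put
$$
b=k+2-2h,\qquad Q=(g+1)(n+1),\qquad M=\binom{g-h+b-1}{b-1}\binom{n+b-1}{b-1}.
$$
Note that a signature can take at most $Q$ values. Implied constants below depend only on $k$ and $h$.

\begin{prp}\label{count}
If $b\geq1$ and $g\geq h$, then both $\card{\DD}$ and $\card{\DD^\circ}$ are $C_{k,h}M+O(Q^{b-2})$.
\end{prp}

\begin{proof}
By \eqref{euler}, a diagram in $\DD$ has at most $b$ regions. There are $O(1)$ choices for its ribbon graph and partition. Given these, the signature of the last region is determined by the others, through $n$ and $\chi(\Sigma)$. So only $O(Q^{b-2})$ diagrams in $\DD$ have fewer than $b$ regions.

In each remaining diagram $g(\Gamma)=h$, and every region has one boundary circle. For a given $\Gamma\in\cg_h(k)$, these diagrams correspond to the $\baut{\Gamma}$-orbits of labellings $B(\Gamma)\to\NN^2$ with sum $(g-h,n)$. There are exactly $M$ such labellings.

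Only $O(Q^{b-2})$ of them take the value $(0,0)$ or repeat a value: once we know where this happens, the labelling is determined by $b-2$ of its values. (If $b=1$ there are none, unless $(g,n)=(h,0)$.) On the other labellings $\baut{\Gamma}$ acts freely, and the orbits are exactly the diagrams in $\DD^\circ$ with graph $\Gamma$. Now sum over $\Gamma$.
\end{proof}

\section{The main theorem}

It remains to compare the main term with the error. Observe that $M$ is the product of binomial coefficients in Theorem \ref{main}, which we can restate as follows.

\begin{mainrep}
For fixed $k,h\in\NN$, we have $N_{g,n}(k,h)\sim C_{k,h}M$ as $g+n\to\infty$.
\end{mainrep}

\begin{proof}
If $b\leq 0$ or $g<h$, then $\DD$ is empty and both sides vanish. Otherwise \eqref{sandwich} and Proposition \ref{count} give
\begin{equation}\label{final}
N_{g,n}(k,h)=C_{k,h}M+O(Q^{b-2}).
\end{equation}
From $\binom{s+d}{d}\geq (s+1)^d/d!$ and $g-h+1\geq (g+1)/(h+1)$ we get $Q^{b-1}=O(M)$. Since $Q>g+n$ tends to infinity, this proves the theorem whenever $C_{k,h}>0$, with relative error $O(1/Q)$.

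If $b=1$, then $M=1$, the constant $C_{k,h}$ is an integer, and the error in \eqref{final} tends to $0$. So the two sides are eventually equal, even if $C_{k,h}=0$.

If $b\geq2$, that is $k\geq 2h$, then $C_{k,h}>0$, as the following example shows. Start with the core of an annulus. Join the two boundary circles of the ribbon surface by a band, and push a finger of the curve along the band and across the strand at its far end. This adds two double points and one to the genus. The new ribbon surface again has two boundary circles, one of them inside the new bigon. Doing this $h$ times and then adding $k-2h$ small kinks produces an element of $\cg_h(k)$.
\end{proof}

\begin{correp}
For fixed $k\in\NN$, we have $N_{g,n}(k)\sim N_{g,n}(k,0)$ as $g+n\to\infty$.
\end{correp}

\begin{proof}
By \eqref{final}, $N_{g,n}(k,0)$ has order $Q^{k+1}$, while the terms $N_{g,n}(k,h)$ with $1\leq h\leq (k+1)/2$ are $O(Q^{k-1})$. All other terms vanish.
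\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} T. Aougab and J. Souto, \emph{Counting curve types}, Amer. J. Math. 140 (2018); arXiv:1606.06067.

\bibitem{Baer} R. Baer, \emph{Isotopie von Kurven auf orientierbaren, geschlossenen Fl\"achen und ihr Zusammenhang mit der topologischen Deformation der Fl\"achen}, J. Reine Angew. Math. 159 (1928), 101--116.

\bibitem{Beardon} A. F. Beardon, \emph{The geometry of discrete groups}, Graduate Texts in Mathematics 91, Springer, 1983.

\bibitem{BS} J. S. Birman and C. Series, \emph{An algorithm for simple curves on surfaces}, J. London Math. Soc. (2) 29 (1984), 331--342.

\bibitem{CFP} P. Cahn, F. Fanoni and B. Petri, \emph{Mapping class group orbits of curves with self-intersections}, Israel J. Math. 223 (2018); arXiv:1603.00846.

\bibitem{Epstein} D. B. A. Epstein, \emph{Curves on $2$-manifolds and isotopies}, Acta Math. 115 (1966), 83--107.

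\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{FHS} M. Freedman, J. Hass and P. Scott, \emph{Closed geodesics on surfaces}, Bull. London Math. Soc. 14 (1982), 385--391.

\bibitem{Gaster} J. Gaster, \emph{Infima of length functions and dual cube complexes}, Algebr. Geom. Topol. 17 (2017); arXiv:1505.07944.

\bibitem{dGS} M. de Graaf and A. Schrijver, \emph{Making curves minimally crossing by Reidemeister moves}, J. Combin. Theory Ser. B 70 (1997), 134--156.

\bibitem{HS1} J. Hass and P. Scott, \emph{Intersections of curves on surfaces}, Israel J. Math. 51 (1985), 90--120.

\bibitem{HS2} J. Hass and P. Scott, \emph{Shortening curves on surfaces}, Topology 33 (1994), 25--43.

\bibitem{HS3} J. Hass and P. Scott, \emph{Configurations of curves and geodesics on surfaces}, Geom. Topol. Monogr. 2 (1999), 201--213.

\bibitem{Huber} H. Huber, \emph{Zur analytischen Theorie hyperbolischer Raumformen und Bewegungsgruppen}, Math. Ann. 138 (1959), 1--26.

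\bibitem{LRST} M. Liu, K. Rafi, J. Souto and M. Trin, \emph{Large genus asymptotics of frequencies of non-simple curves}, arXiv:2605.03833.

\bibitem{Mir1} M. Mirzakhani, \emph{Growth of the number of simple closed geodesics on hyperbolic surfaces}, Ann. of Math. (2) 168 (2008), 97--125.

\bibitem{Mir2} M. Mirzakhani, \emph{Counting mapping class group orbits on hyperbolic surfaces}, arXiv:1601.03342.

\bibitem{Parlier} H. Parlier, \emph{Counting curves with bounded intersection}, arXiv:2610.32723.

\bibitem{Sapir} J. Sapir, \emph{Orbits of non-simple closed curves on a surface}, preprint, 2016.

\end{thebibliography}

\end{document}
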